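\documentclass[12pt,leqno]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{\it Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}

\title{Holomorphic Curves off Divisors\\ and First Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the dimension estimate of Noguchi and Winkelmann
for an entire curve that omits divisors in general position on a compact
K\"ahler manifold. Its analytic core, the logarithmic Bloch-Ochiai theorem,
is deduced from the one-variable lemma on the logarithmic derivative by a
computation with derivations, without Albanese mappings or jet spaces.
The first of their two inequalities is false as printed. We correct it,
and we recover the second one unchanged, for curves and for integral points,
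by a counting lemma.
\end{abstract}

\section{Introduction and results.}

An entire curve that omits many divisors is forced into a subvariety of
small dimension. For hyperplanes of a projective space the sharp bound is due
to Fujimoto [Fu72] and Green [G72]. Noguchi and Winkelmann [NW02] extended it
to hypersurfaces of a compact K\"ahler manifold, and gave a counterpart for
integral points. Our aim is a short proof of their main theorem.
All references to [NW02] are to its arXiv version.

Let $M$ be a connected compact K\"ahler manifold of dimension $m$.
Hypersurfaces $D_1,\ldots,D_l$ of $M$ are {\it in general position} if any
$k\leqq m$ of them meet in pure codimension $k$ (or not at all), and no
$m+1$ of them meet. Let $r$ be the rank of the subgroup of
$H^2(M,\mathbf{R})$ generated by the classes $c_1(D_i)$.
For an irreducible subvariety $W\subset M$, let $q(W)$ be the dimension of
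the space of holomorphic 1-forms on a desingularization of $W$.
The $D_i$ not containing $W$ pull back to divisors on the normalization
of $W$; let $\rho(W)$ be the rank of the group of divisors they generate.
No equivalence relation on divisors is taken here.
We write $x^+=\max\{x,0\}$.

\begin{theorem}\label{main}
Let $D_1,\ldots,D_l$ be in general position. Suppose that there is a
non-constant holomorphic curve
$f:\C\to W\setminus\bigcup_{D_i\not\supset W}D_i$
whose image is Zariski dense in $W$. Then:
\begin{enumerate}
\item[{\rm (i)}] $\rho(W)+q(W)\leqq \dim W+r$.
\item[{\rm (ii)}] If every $D_i$ is ample, then
$(l-m)\dim W\leqq m\,(r-q(W))^+$.
\end{enumerate}
\end{theorem}

Part (ii) is exactly the estimate of [NW02]. Part (i) is printed there as
\begin{equation}\label{printed}
l_0+q(W)\leqq \dim W+r,
\end{equation}
where $l_0$ is the number of distinct non-empty cuts $W\cap D_i\neq W$.
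{\it In this form it is false.} In $\mathbf{P}^2(\C)$ take
$$
D_1=\{x_0=0\},\quad D_2=\{x_1=0\},\quad D_3=\{x_0x_1=x_2^2\},\quad
W=\{x_2=0\},
$$
and $f(z)=[1:e^z:0]$. The $D_i$ are in general position and $f$ omits them.
With $a=[0:1:0]$ and $b=[1:0:0]$, the cuts are $\{a\}$, $\{b\}$ and
$\{a,b\}$, so (\ref{printed}) reads $3\leqq 2$.
The proof in [NW02] treats distinct cuts as linearly independent.
Whenever they are, (i) gives (\ref{printed}); see Remark \ref{rem}.
Since (ii) is derived there from (\ref{printed}), it also needs a new
argument, which is Lemma \ref{count}.

The same lemma establishes the arithmetic theorem of [NW02].

\begin{theorem}\label{arith}
Let $M$ be projective, and let $M$, $W$ and the $D_i$, in general position,
be defined over a number field $K\subset\C$. Let $S$ be a finite set of places
containing the infinite ones. If $W(K)$ contains a Zariski dense
$(\sum_{D_i\not\supset W}D_i|_W,S)$-integral point set, then {\rm (i)} and
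{\rm (ii)} of Theorem \ref{main} hold.
\end{theorem}

For Theorem \ref{arith} we quote Vojta's theorem [V96], as [NW02] does, and
we claim no simplification of that input. For Theorem \ref{main} the
corresponding input is the logarithmic Bloch-Ochiai theorem, which we prove
in full in \S2.

That theorem goes back to Bloch [Bl26] and Ochiai [O77]. They differentiate a
relation among 1-forms along the curve and use a Wronskian.
Noguchi [N77] did this for $n+1$ logarithmic forms on a projective $n$-fold
whose $n$-fold exterior products are linearly independent.
The usual proof of the general case maps to the quasi-Albanese variety,
divides by the stabilizer of the image, and studies jets of the quotient
([K80], [GG80], [N81], [NW14]; cf.\ [KR24] for a recent account).
Other proofs on Abelian or semi-Abelian varieties are in [Mc96], [De97] and
[DL01]. In the K\"ahler case, [NW02] must in addition compactify quasi-tori,
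extend the mappings meromorphically and show that the quotient is algebraic.

We use none of these constructions. We take a shortest relation among the
forms and consider its field $F$ of first integrals. A single computation
shows both that the forms are defined over $F$ and that, along the curve,
$F$ is algebraic over the field generated by the pulled-back forms and their
derivatives. The lemma on the logarithmic derivative then finishes the proof.

Several ingredients are borrowed. The overall plan is that of Bloch and
Ochiai. Shortest relations are the strict wedges of Catanese [C91]
(cf.\ also [KRT26]). The use of derivations and of a vector of minimal
support in Step 3 adapts an argument of Ax [Ax71]. Bounding a logarithmic form
by logarithmic derivatives of rational functions follows [N77], and the forms
in \S4 (a) are those of [NW02]. What we believe to be new is the argument with
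$F$ that replaces the Albanese reduction, together with Lemma \ref{count}.

\section{The logarithmic Bloch-Ochiai theorem.}

In this section $X$ is a connected compact complex manifold, not necessarily
K\"ahler. We call a meromorphic 1-form {\it logarithmic} if it is locally a
finite sum $\sum c_\nu\,dh_\nu/h_\nu$, with constants $c_\nu$ and non-zero
meromorphic functions $h_\nu$. Such a form is closed. Closed holomorphic
forms are logarithmic, since $du=de^u/e^u$.

\begin{theorem}\label{bo}
Let $f:\C\to X$ be a holomorphic curve with Zariski dense image. Then the
space $L$ of logarithmic forms $\omega$ on $X$ for which $f^*\omega$ is
holomorphic has dimension at most $\dim X$.
\end{theorem}

We rely on two classical facts.

\smallskip
(A) {\it Meromorphic functions on $X$} ([R56]). They form a finitely generated
extension of $\C$, and algebraically independent ones $y_1,\ldots,y_t$ satisfy
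$dy_1\wedge\cdots\wedge dy_t\neq0$. By resolution of singularities
([Hi64], [BM97]), every subfield $F\supset\C$ is therefore the function field
of a projective manifold $Y$. After $X$ is replaced by a smooth modification,
the inclusion of $F$ is induced by a surjective holomorphic mapping
$\pi:X\to Y$.

\smallskip
(B) {\it Nevanlinna theory in one variable} ([Ha64], Chapters 1--3).
Let $\cM$ be the field of meromorphic functions on $\C$, and let $m(R,h)$ and
$T(R,h)$ be the proximity and characteristic functions. Asymptotic relations
are meant as $R\to\infty$ outside a set of finite measure. For non-constant
$h\in\cM$ one has $T(R,h)\to\infty$ and
\begin{equation}\label{ldl}
m(R,h'/h)=o(T(R,h)).
\end{equation}

Given a function $\tau(R)\to\infty$, call $h$ {\it small} if
$T(R,h)=o(\tau(R))$. By the first main theorem the small functions form a
field containing $\C$. It is stable under differentiation, because
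$T(R,h')\leqq 2T(R,h)+m(R,h'/h)$. It is algebraically closed in $\cM$,
because $h^d+b_1h^{d-1}+\cdots+b_d=0$ implies $|h|\leqq 1+\sum|b_i|$, and so
$T(R,h)\leqq\sum T(R,b_i)+O(1)$.

\begin{lemma}\label{bound}
Let $F\supset\C$ be a field of meromorphic functions on $X$, and let $\omega$
be a logarithmic form which is a finite sum $\sum b_i\,dy_i$ with
$b_i,y_i\in F$. Then there are a finite set $H\subset F\setminus\C$ and a
constant $C$ such that
$$
|\omega|\leqq C\sum_{h\in H}|dh/h|
$$
on all tangent vectors at points outside a proper analytic subset of $X$.
\end{lemma}

{\it Proof.}
Modifying $X$ affects neither the hypothesis nor the conclusion, so take
$\pi:X\to Y$ as in (A). Then $\omega=\pi^*\eta$ for a rational form $\eta$
on $Y$, and $\eta$ is closed because $\pi$ is generically a submersion.

Let $P$ be a component of the polar set of $\eta$, and let $2\pi i\,c_P$ be
the period of $\eta$ on a small loop around $P$. Near a smooth point of the
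polar set lying on $P$, choose a coordinate $w$ with $P=\{w=0\}$. Then
$$
\eta=c_P\,dw/w+dG,
$$
with $G$ holomorphic off $P$, and meromorphic since $\partial G/\partial w$
is. Suppose that $G$ has a pole. Then $G=u/w^s$ with $s\geqq1$, $u$
holomorphic and $u(y)\neq0$ for some $y\in P$. Take a general holomorphic
disk $\gamma$ in $X$ centered at a point of $\pi^{-1}(y)$. The function
$G\circ\pi\circ\gamma$ has a pole at the center, so $\gamma^*\omega$ has a
pole of order at least two. This is impossible for a logarithmic form.
Hence $G$ is holomorphic.

Now fix any $y\in Y$. For each polar component $P$ through $y$, choose a local
equation $h_P\in F$ at $y$. Near $y$, the form $\eta-\sum c_P\,dh_P/h_P$ is
holomorphic outside a set of codimension two, and hence holomorphic.
It is thus a combination, with holomorphic coefficients, of the forms
$dx_i/x_i$, where the $x_i\in F$ are local coordinates at $y$ with
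$x_i(y)\neq0$. This gives the estimate for $\eta$ near $y$. Cover $Y$ by
finitely many such neighborhoods and pull back by $\pi$.
{\it Q.E.D.}

\medskip
{\it Proof of Theorem \ref{bo}.} Assume that $\dim L>\dim X$.

\smallskip
{\it Step 1: A shortest relation.}
There are $\C$-linearly independent forms $\omega_0,\ldots,\omega_p\in L$ with
$\omega_0\wedge\cdots\wedge\omega_p=0$. Take $p$ minimal. Then $p\geqq1$ and
$\omega_1\wedge\cdots\wedge\omega_p\neq0$, so by Cramer's rule
$$
\omega_0=g_1\omega_1+\cdots+g_p\omega_p
$$
with meromorphic functions $g_j$ on $X$. Moreover,
\begin{equation}\label{indep}
1,g_1,\ldots,g_p\ \hbox{ are linearly independent over }\C.
\end{equation}
Otherwise, after renumbering, $g_p=c_0+\sum_{0<j<p}c_jg_j$ with constants
$c_j$, and
$\omega_0-c_0\omega_p=\sum_{0<j<p}g_j(\omega_j+c_j\omega_p)$
would be a shorter relation.

\smallskip
{\it Step 2: The first integrals.}
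From now on, sums over $i$ and $j$ run from $1$ to $p$. Let $F$ be the field
of meromorphic functions $h$ on $X$ with
$dh\wedge\omega_1\wedge\cdots\wedge\omega_p=0$. For $h\in F$, define
meromorphic functions $\partial_jh$ by $dh=\sum(\partial_jh)\,\omega_j$.

If a meromorphic form $\sum u_j\omega_j$ is closed, then
$\sum du_j\wedge\omega_j=0$. Multiplying by all the $\omega_i$ but one gives
$u_j\in F$, and the same equation then gives
$\partial_iu_j=\partial_ju_i$. Apply this to $dh$ and to $\omega_0$.
We find that the $\partial_j$ are commuting derivations of $F$, that
$g_j\in F$, and that $\partial_ig_j=\partial_jg_i$.

Since $f$ has Zariski dense image, $h\mapsto h\circ f$ identifies $F$ with a
subfield of $\cM$. Write $f^*\omega_\nu=a_\nu\,dz$ for $0\leqq\nu\leqq p$.
The $a_\nu$ are entire, and
\begin{equation}\label{chain}
a_0=\sum a_ig_i,\qquad h'=\sum a_i\,\partial_ih\quad(h\in F).
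\end{equation}
Let $k\subset\cM$ be the field generated over $\C$ by $a_0,\ldots,a_p$ and
all their derivatives.

\smallskip
{\it Step 3: The key computation.}
Call $v=(v_1,\ldots,v_p)\in\cM^p$ {\it admissible} if some derivation
$\theta$ of $\cM$ vanishes on $k$ and equals $\sum v_j\partial_j$ on $F$.
The admissible vectors form a vector space over $\cM$.
{\it We claim that this space is zero.}

Let $v$ be admissible by means of $\theta$. The derivation $[d/dz,\theta]$
also vanishes on $k$, and for $h\in F$ we have by (\ref{chain})
$$
(\theta h)'-\theta(h')
=\sum_j v_j'\,\partial_jh
+\sum_{i,j}a_iv_j(\partial_i\partial_jh-\partial_j\partial_ih)
=\sum_j v_j'\,\partial_jh .
$$
So $v'$ is admissible. Furthermore,
\begin{equation}\label{orth}
0=\theta a_0=\sum_{i,j}a_iv_j\,\partial_jg_i
=\sum_{i,j}v_ja_i\,\partial_ig_j=\sum_j v_jg_j' .
\end{equation}
If the claim fails, choose an admissible $v\neq0$ with the fewest non-zero
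entries, and scale one entry to $1$. Then $v'$ has fewer non-zero entries,
so $v'=0$. By (\ref{orth}) the function $\sum v_jg_j$ is constant, contrary to
(\ref{indep}). This proves the claim.

\smallskip
{\it Step 4: Two consequences.}
Let $y_1,\ldots,y_t$ be a transcendence basis of $F$ over $\C$. By (A), the
$t\times p$ matrix $J=(\partial_jy_s)$ over $F$ has rank $t$. So for every
derivation $\theta$ of $\cM$ vanishing on $k$, the system
$$
\sum_j v_j\,\partial_jy_s=\theta y_s\qquad(1\leqq s\leqq t)
$$
has a solution $v\in\cM^p$. Any solution is admissible, since a
$\C$-derivation $F\to\cM$ is determined by its values on a transcendence
basis. Hence the only solution is $v=0$.

Taking $\theta=0$, we see that $J$ is square and invertible.
Thus $\omega_1,\ldots,\omega_p$, and with them $\omega_0$,
{\it are combinations of the $dy_s$ with coefficients in $F$.}

Taking $\theta$ arbitrary, we see that $\theta y_s=0$ for all $s$.
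In characteristic zero, an element transcendental over $k$ has non-zero image
under some derivation vanishing on $k$. Thus the $y_s$, and so
{\it all elements of $F$, are algebraic over $k$.}

\smallskip
{\it Step 5: The contradiction.}
By the first consequence, Lemma \ref{bound} applies to
$\omega_0,\ldots,\omega_p$. It gives a non-empty finite set
$H\subset F\setminus\C$ with $|a_\nu|\leqq C\sum_{h\in H}|h'/h|$ on $\C$.
Put $\tau(R)=\sum_{h\in H}T(R,h)$. As $a_\nu$ is entire, (\ref{ldl}) yields
$$
T(R,a_\nu)=m(R,a_\nu)\leqq\sum_{h\in H}m(R,h'/h)+O(1)=o(\tau(R)).
$$
So all elements of $k$ are small. By the second consequence, all elements of
$F$ are small, and in particular those of $H$. This says that
$\tau(R)=o(\tau(R))$, which is absurd.
{\it Q.E.D.}

\section{Integral point sets.}

This section is used only for Theorem \ref{arith}. Let $E$ be an effective
Cartier divisor on a projective variety over $K$. A set of $K$-points off $E$
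is {\it $(E,S)$-integral} if, for each place $v\notin S$, the local Weil
function of $E$ is bounded above on it by a constant $c_v$, with $c_v=0$ for
almost all $v$. Integrality is preserved by pull-back. After $S$ is enlarged,
such a set consists of $S$-integral points of a model of the complement
of $E$.

We use Vojta's theorem ([V96], Theorem 0.2) in the following form.
{\it Let $Z$ be an irreducible closed subvariety of a semi-Abelian variety
over $K$. If the $S$-integral points of a model of $Z$ are Zariski dense,
then $Z$ is a translate of a semi-Abelian subvariety.}
The next lemma is a well-known consequence.

\begin{lemma}\label{vojta}
Let $X$ be a smooth projective variety over $K$, and let $E$ be an effective
divisor with simple normal crossing support. If $X$ carries a Zariski dense
$(E,S)$-integral point set, then $\dim H^0(X,\Omega^1_X(\log E))\leqq\dim X$.
\end{lemma}

{\it Proof.}
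Let $\alpha:X\setminus E\to A$ be the quasi-Albanese mapping ([I76]).
The semi-Abelian variety $A$ has dimension $\dim H^0(X,\Omega^1_X(\log E))$,
and the image of $\alpha$ lies in no translate of a proper semi-Abelian
subvariety. After enlarging $K$ and $S$, we may assume that $\alpha$ extends
to models over the $S$-integers. The closure of its image then has dense
integral points, and so equals $A$.
{\it Q.E.D.}

\section{Proofs.}

We treat Theorems \ref{main} and \ref{arith} together. Put $n=\dim W$.
We may assume that $n\geqq1$.

\medskip
{\it (a) Proof of} (i).

Let $X\to W$ be a desingularization obtained by blowing up $M$ along smooth
centers, so that $X$ is K\"ahler. For $D_i\not\supset W$, let $E_i$ be the
pull-back of $D_i$ to $X$. We may arrange that $\sum E_i$ has simple normal
crossing support. Pull-back of Cartier divisors from the normalization of $W$
to $X$ is injective, so the $E_i$ generate a group $\Lambda$ of rank
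$\rho(W)$. The image of $c_1:\Lambda\to H^2(X,\mathbf{R})$ has rank at most
$r$. Hence its kernel has rank at least $\rho(W)-r$.

Let $E$ belong to this kernel. By the $\partial\bar\partial$-lemma, the line
bundle of $E$ has a flat Hermitian metric. A meromorphic section with divisor
$E$ therefore has norm locally equal to $|h|$, where $h$ is meromorphic with
divisor $E$ and is unique up to a constant factor. The forms $dh/h$ patch to a
logarithmic form on $X$ with residue $E$.

Divisors independent over $\mathbf{Z}$ are independent over $\C$, and
holomorphic 1-forms on $X$ are closed and have no residue. We thus obtain at
least $q(W)+\rho(W)-r$ linearly independent logarithmic forms, all holomorphic
off $\bigcup E_i$.

The curve $f$ lifts to a Zariski dense curve in $X$ omitting $\bigcup E_i$,
so Theorem \ref{bo} gives (i). In the arithmetic case we take $X$ over $K$.
The integral points over which $X\to W$ is an isomorphism lift to a dense
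$(\sum E_i,S)$-integral point set, and Lemma \ref{vojta} gives (i).
{\it Q.E.D.}

\medskip
{\it (b) Proof of} (ii).

\begin{lemma}\label{count}
Let $Z$ be an irreducible normal complex projective variety of dimension
$n\geqq1$, and let $N\geqq n$ be an integer. Let $E_1,\ldots,E_l$ be ample
effective Cartier divisors on $Z$, repetitions allowed, which generate a group
of rank at most $N$. Then some point of $Z$ lies on at least $ln/N$ of them.
\end{lemma}

{\it Proof.}
We use induction on $n$, and may assume that $l\geqq1$. Let $V$ be the
$\mathbf{Q}$-span of the $E_i$. The multiplicities $\mathrm{ord}_P$ along
prime divisors $P$ span the dual of $V$, so at most $N$ of them form a basis
of it. Each $E_i$ is ample, hence non-zero, and so contains one of these prime
divisors. Therefore one of them, say $P$, is contained in at least $l/N$ of
the $E_i$. If $n=1$, then $P$ is the required point.

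Let $n\geqq2$. At most $l(N-1)/N$ of the $E_i$ do not contain $P$. They lie in
the kernel of $\mathrm{ord}_P$ on $V$, which has dimension at most $N-1$.
Their pull-backs to the normalization of $P$ are ample and effective, and
generate a group of rank at most $N-1$. By induction, some point of $P$ is
missed by at most
$$
l\cdot\frac{N-1}{N}\left(1-\frac{n-1}{N-1}\right)=l-\frac{ln}{N}
$$
of them. This point also lies on every $E_i$ that contains $P$.
{\it Q.E.D.}

\medskip
For $l=0$ there is nothing to prove. Otherwise $M$ carries an ample divisor,
and so is projective. Put $N=n+(r-q(W))^+$. Then $N\geqq n$, and
$N\geqq\rho(W)$ by (i). Let $s$ be the number of $D_i$ containing $W$, and
apply Lemma \ref{count} to the pull-backs of the others to the normalization
of $W$. We get a point of $W$ lying on at least
$$
s+(l-s)\,\frac nN\geqq\frac{ln}{N}
$$
of the $D_i$. By general position this number is at most $m$.
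Hence $ln\leqq mn+m(r-q(W))^+$, which is (ii).
{\it Q.E.D.}

\begin{remark}\label{rem}{\rm
(i) Suppose that the $l_0$ distinct cuts can be listed so that none is
contained in the union of the earlier ones. Then the corresponding divisors
$E_i$ are linearly independent, so $l_0\leqq\rho(W)$ and (\ref{printed})
holds. This is the case if $W=M$, if the cuts are irreducible, or more
generally if no two distinct cuts share a component. In the example of \S1 we
have instead $E_3=E_1+E_2$ and $\rho(W)=2$, so Theorem \ref{main}, (i) holds
with equality.

(ii) General position was used only in the last step of (b). Thus
Theorem \ref{main}, (i) holds for arbitrary hypersurfaces, and in (ii) one may
replace $m$ by the largest number of the $D_i$ passing through one point
of $W$. The same applies to Theorem \ref{arith}.}
\end{remark}

\section*{\centerline{\normalsize\it References}}

{\small
\begin{itemize}
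\setlength{\itemsep}{-2pt}
\item[{[Ax71]}] J. Ax, On Schanuel's conjectures,
Ann.\ of Math.\ {\bf 93} (1971), 252-268.
\item[{[BM97]}] E. Bierstone and P. Milman, Canonical desingularization in
characteristic zero by blowing up the maximum strata of a local invariant,
Invent.\ Math.\ {\bf 128} (1997), 207-302.
\item[{[Bl26]}] A. Bloch, Sur les syst\`emes de fonctions uniformes
satisfaisant \`a l'\'equation d'une vari\'et\'e alg\'ebrique dont
l'irr\'egularit\'e d\'epasse la dimension,
J. Math.\ Pures Appl.\ {\bf 5} (1926), 19-66.
\item[{[C91]}] F. Catanese, Moduli and classification of irregular Kaehler
manifolds (and algebraic varieties) with Albanese general type fibrations,
Invent.\ Math.\ {\bf 104} (1991), 263-289.
\item[{[De97]}] J.-P. Demailly, Algebraic criteria for Kobayashi hyperbolic
projective varieties and jet differentials,
Proc.\ Sympos.\ Pure Math.\ {\bf 62}, Part 2 (1997), 285-360.
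\item[{[DL01]}] G. Dethloff and S. Lu, Logarithmic jet bundles and
applications, Osaka J. Math.\ {\bf 38} (2001), 185-237.
\item[{[Fu72]}] H. Fujimoto, Extensions of the big Picard's theorem,
T\^ohoku Math.\ J. {\bf 24} (1972), 415-422.
\item[{[G72]}] M. Green, Holomorphic maps into complex projective space
omitting hyperplanes, Trans.\ Amer.\ Math.\ Soc.\ {\bf 169} (1972), 89-103.
\item[{[GG80]}] M. Green and P. Griffiths, Two applications of algebraic
geometry to entire holomorphic mappings, The Chern Symposium 1979,
Springer, 1980, 41-74.
\item[{[Ha64]}] W.K. Hayman, Meromorphic Functions,
Clarendon Press, Oxford, 1964.
\item[{[Hi64]}] H. Hironaka, Resolution of singularities of an algebraic
variety over a field of characteristic zero I, II,
Ann.\ of Math.\ {\bf 79} (1964), 109-326.
\item[{[I76]}] S. Iitaka, Logarithmic forms of algebraic varieties,
J. Fac.\ Sci.\ Univ.\ Tokyo, Sect.\ IA {\bf 23} (1976), 525-544.
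\item[{[K80]}] Y. Kawamata, On Bloch's conjecture,
Invent.\ Math.\ {\bf 57} (1980), 97-100.
\item[{[KR24]}] S. Kebekus and E. Rousseau, Entire curves in
$\mathcal{C}$-pairs with large irregularity, arXiv:2410.01245.
\item[{[KRT26]}] S. Kebekus, E. Rousseau and F. Touzet, Irregularities of
special $\mathcal{C}$-pairs, arXiv:2601.07318.
\item[{[Mc96]}] M. McQuillan, A new proof of the Bloch conjecture,
J. Algebraic Geom.\ {\bf 5} (1996), 107-117.
\item[{[N77]}] J. Noguchi, Holomorphic curves in algebraic varieties,
Hiroshima Math.\ J. {\bf 7} (1977), 833-853.
\item[{[N81]}] J. Noguchi, Lemma on logarithmic derivatives and holomorphic
curves in algebraic varieties, Nagoya Math.\ J. {\bf 83} (1981), 213-233.
\item[{[NW02]}] J. Noguchi and J. Winkelmann, Holomorphic curves and integral
points off divisors, Math.\ Z. {\bf 239} (2002), 593-610;
arXiv:math/9902014.
\item[{[NW14]}] J. Noguchi and J. Winkelmann, Nevanlinna Theory in Several
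Complex Variables and Diophantine Approximation,
Grundlehren Math.\ Wiss.\ {\bf 350}, Springer, 2014.
\item[{[O77]}] T. Ochiai, On holomorphic curves in algebraic varieties with
ample irregularity, Invent.\ Math.\ {\bf 43} (1977), 83-96.
\item[{[R56]}] R. Remmert, Meromorphe Funktionen in kompakten komplexen
R\"aumen, Math.\ Ann.\ {\bf 132} (1956), 277-288.
\item[{[V96]}] P. Vojta, Integral points on subvarieties of semiabelian
varieties, I, Invent.\ Math.\ {\bf 126} (1996), 133-181.
\end{itemize}
}

\end{document}
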